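# On doubling priors for scale parameters in hierarchical models

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines, up to universal constants, the worst-case cost of using an arbitrary prior for the top-level variances of a Gaussian hierarchical model. We measure cost by the Efron–Morris relative savings loss. We show that it equals a *doubling index*, which records how fast prior mass can grow between concentric Fisher–Rao balls. The result is non-asymptotic and two-sided. It covers every prior and every convex covariance model, up to a ceiling set by the replication in the design.

For the normal-means problem we deduce that a proper prior satisfies the James–Stein risk bound, with a dimension-free constant and at every fixed mean vector, if and only if it is a doubling measure in $\log(1+\lambda^2)$. The half-Cauchy prior qualifies. The inverse-gamma prior misses the bound by a term of exact order $p^{1/3}$, and the half-normal, exponential and log-normal priors lose a fixed fraction of the available gain. In sufficiently replicated unbalanced designs, the half-Cauchy needs no adjustment for the sample sizes. In nested designs, every choice of independent proper priors fails, while conditionally scaled half-Cauchy priors succeed.

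## 1 Introduction

Suppose that $p$ unknown means share a common scale:

$$
(y_i\mid\beta_i)\sim N(\beta_i,1),\qquad (\beta_i\mid\lambda)\sim N(0,\lambda^2),\qquad \lambda\sim G. \tag{1}
$$

Write $\delta_G$ for the posterior mean of $\beta$, and $R(\beta,\delta)=E_\beta\|\delta-\beta\|^2$ for classical risk. The natural benchmark for $\delta_G$ is the estimator of James and Stein (1961). It satisfies

$$
R(\beta,\delta)\le p-(p-K)\,\frac{p}{p+\|\beta\|^2}\qquad\text{for all }\beta\in\mathbb R^p, \tag{2}
$$

with $K=4$. The value $K=0$ corresponds to the best linear rule chosen with knowledge of $\|\beta\|$. Thus (2) says that all but a fraction $K/p$ of this oracle's savings are kept, at every $\beta$. Any $K\le p$ implies minimaxity. Which priors $G$ have this property?

Gelman (2006) proposed half-$t$ priors in place of the inverse-gamma. Polson and Scott (2012) computed risk curves for a parametric class containing the half-Cauchy, and observed that its curve resembles that of James–Stein. They left open how the prior should be scaled when the design is unbalanced.

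Rigorous results have concerned particular families or sufficient conditions. Strawderman (1971) and Fourdrinier, Strawderman and Wells (1998) constructed minimax Bayes rules. Maruyama and Matsuda (2024) proved that the half-Cauchy rule is minimax for $p\ge7$. Gao and You (2026) found limiting risks along sequences of mean vectors for priors that behave like a power near zero. Unequal variances are studied by Morris and Lysy (2012) and Maruyama, Brown and George (2022), and admissibility of priors for covariance matrices by Berger, Strawderman and Tang (2005). We know of no earlier condition on the prior that is both necessary and sufficient for a bound such as (2).

This paper has three aims. First, we find the order of the worst-case loss of every prior, in a setting that allows any number of variance components. Second, we characterize the priors that satisfy (2). Third, we use these results to decide how priors should be scaled in unbalanced and nested designs.

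Ratios of prior masses have long served as *sufficient* conditions for posterior concentration; see Le Cam (1973), Ghosal, Ghosh and van der Vaart (2000) and Birgé (2015). Our upper bound belongs to that tradition and uses the square-root summation of Walker (2004). The main new step is the converse: good risk of the posterior mean alone forces the prior to be doubling.

## 2 Doubling priors and the doubling index

View $G$ in (1) as a distribution for $t=\log(1+\lambda^2)\ge0$. We call $G$ **doubling**, with constant $b$, if

$$
G(|t-t_0|\le2h)\le b\,G(|t-t_0|\le h)\qquad\text{for all }t_0\ge0,\ 0<h\le1. \tag{3}
$$

No density or smoothness is required.

We now extend this notion to general hierarchical models. Let $\mathcal S$ be a closed convex set, with more than one element, of symmetric $p\times p$ matrices $\Sigma\succeq I$. Suppose that

$$
(y\mid\beta)\sim N(\beta,I),\qquad(\beta\mid\Sigma)\sim N(0,\Sigma-I),\qquad\Sigma\sim G .
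$$

Here $G$ is any nonzero Borel measure on $\mathcal S$ with $\int|\Sigma|^{-1/2}\,dG<\infty$, so it may be improper. Crossed effects, nested effects and random slopes all give convex sets $\mathcal S$.

Let $E_\Sigma$ denote expectation under $y\sim N(0,\Sigma)$. The oracle rule and the hierarchical Bayes rule are

$$
\delta_\Sigma=y-\Sigma^{-1}y,\qquad \delta_G=y-E(\Sigma^{-1}\mid y)\,y .
$$

**Loss.** Under $\Sigma$, the mean-squared-error matrix of an estimator $\delta$ exceeds that of the oracle by $E_\Sigma(\delta-\delta_\Sigma)(\delta-\delta_\Sigma)^\top$. For the estimator $y$, this excess is $\Sigma^{-1}$. Taking the trace of their ratio gives

$$
L(\delta)=\sup_{\Sigma\in\mathcal S}E_\Sigma\big\|\Sigma^{1/2}(\delta-\delta_\Sigma)\big\|^2,\qquad L(G)=L(\delta_G).
$$

For diagonal $\Sigma$, the $i$th summand $\Sigma_{ii}E_\Sigma(\delta_i-\delta_{\Sigma,i})^2$ is the relative savings loss of Efron and Morris (1973). It is below one exactly when $\delta_i$ improves on $y_i$. In model (1), $L=p$ for the estimator $y$ and $L=2$ for James–Stein. Since $\Sigma\succeq I$, the quantity $L$ also bounds the ordinary excess Bayes risk.

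**Geometry.** Put $\|\Delta\|_\Sigma=\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_F$. Let $\rho(\Sigma,\Sigma')$ be the infimum of $\int\|\dot\Sigma_s\|_{\Sigma_s}\,ds$ over piecewise $C^1$ paths in $\mathcal S$ from $\Sigma$ to $\Sigma'$. This is $\sqrt2$ times the Fisher–Rao distance. Write $B(\Sigma,r)$ for the closed ball in $\mathcal S$.

The **replication number** of the model is

$$
d=\inf\left\{\frac{\|\Delta\|_\Sigma^2}{\|\Sigma^{-1/2}\Delta\Sigma^{-1/2}\|_{\rm op}^2}:\ \Sigma\in\mathcal S,\ 0\ne\Delta\in\mathcal S-\mathcal S\right\}\ \ge1 .
$$

In model (1), $d=p$ and $\rho=\sqrt p\,|t-t'|$. For $N$ independent clusters with a common covariance matrix, $d\ge N$.

Finally, the **doubling index** of $G$ is

$$
D(G)=\inf\Big\{r^2:\ r\ge1,\ \ G\{B(\Sigma,5r)\}\le e^{r^2}\,G\{B(\Sigma,r)\}\ \text{ for all }\Sigma\in\mathcal S\Big\}, \tag{4}
$$

with $\inf\emptyset=\infty$.

## 3 Classical risk results

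Throughout, $c$ and $C$ denote positive universal constants unless stated otherwise. The symbol $\asymp$ denotes equality up to such constants. Our main result identifies loss with the doubling index.

**Theorem 1.** *For every $p$, every $\mathcal S$ and every $G$,*

$$
\min\{1+L(G),\,d\}\ \asymp\ \min\{D(G),\,d\}.
$$

*If the matrices in $\mathcal S$ are diagonal and $D(G)\le cd$, then each coordinate has relative savings loss at most $C\,D(G)/d$ under every $\Sigma\in\mathcal S$.*

*Proof.* See Appendix B. ∎

The constants do not depend on the design or on the number of hyperparameters. The ceiling $d$ matters only for poor procedures or poorly replicated designs. In model (1), it is the loss incurred by not shrinking at all.

The proof also shows that proper priors can match any competitor, including any empirical Bayes rule.

**Corollary 2.** *For every $\mathcal S$ and every estimator $\delta$, there is a proper prior $G$ with*

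$$
\min\{1+L(G),d\}\le C\min\{1+L(\delta),d\}.
$$

*Proof.* See Appendix B. ∎

Theorem 1 averages over $\beta$. In model (1) the same index controls the risk at each fixed $\beta$. Let $K_p(G)\in[0,\infty]$ be the least $K\ge0$ for which $\delta_G$ satisfies (2).

**Theorem 3.** *In model (1), for every $p$ and every $G$,*

$$
\min\{1+K_p(G),\,p\}\ \asymp\ \min\{D(G),\,p\}. \tag{5}
$$

*For a proper prior $G$, the following are equivalent:*

1. *$G$ is doubling.*
2. *There is a finite $K$ such that $\delta_G$ satisfies (2) for all $p\ge K$.*

*One may take $K=C(1+\log b)$. The estimator $\delta_G$ is then minimax and admissible for all $p\ge K$.*

*Proof.* See Appendices C and D. ∎

The index is easy to evaluate for the priors in common use.

**Proposition 4.** *For the following fixed proper priors, $1+K_p(G)$ has the stated order as $p\to\infty$. Constants may depend on the prior.*

| Prior | $1+K_p(G)$ |
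|---|---|
| Density for $\lambda$ that is positive and continuous on $(0,\infty)$, and regularly varying at $0$ (index $>-1$) and at $\infty$ | bounded |
| Half-Cauchy mixed with a point mass at $\lambda=0$ | exact order $\log p$ |
| Inverse-gamma for $\lambda^2$ | exact order $p^{1/3}$ |
| Upper tail lighter than every power of $\lambda$ | at least $cp$ |

*Proof.* See Appendix D. ∎

The first row contains every half-$t$ prior. It also contains the whole hypergeometric inverted-beta class and the double half-Cauchy prior of Polson and Scott (2012). The last row contains the half-normal, exponential and log-normal priors, and every prior of bounded support.

Two conclusions follow. First, the inverse-gamma rule is minimax for large $p$, so minimaxity cannot separate it from the half-Cauchy, whereas (2) does. Second, a positive density at $\lambda=0$ is neither necessary nor sufficient for (2). The half-normal has one and fails. The prior proportional to $\lambda/(1+\lambda^2)^2$ vanishes there and succeeds.

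## 4 Scale parameters in unbalanced and nested models

Suppose that $\bar y_i\sim N(\theta_i,1/n_i)$ with $n_i\ge1$, and that $\theta_i\sim N(0,\lambda^2)$. Setting $y_i=\sqrt{n_i}\,\bar y_i$ gives $\Sigma=I+\lambda^2\operatorname{diag}(n_i)$. We show in Appendix D that

$$
d=\frac{\sum_in_i^2}{\max_in_i^2}.
$$

**Theorem 5.** *A proper prior $G$ for $\lambda$ is doubling if and only if there is a finite $K$ such that $L(G)\le K$ for every design $(n_1,\dots,n_p)$ with $d\ge K$. In that case $K$ can be chosen so that each group has relative savings loss at most $K/d$, whatever the value of $\lambda$.*

*Proof.* See Appendix D. ∎

This answers the scaling question of Polson and Scott (2012), up to constants, for sufficiently replicated designs. The sample sizes need not enter the prior. The standard half-Cauchy has bounded total loss over all such designs. For $d>K$ it improves on every sample mean separately, in risk averaged over $\theta$.

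The situation changes when there are two levels. Take $N$ groups of $m\ge2$ units, with a unit-level scale $\lambda_1$ and a group-level scale $\lambda_2$. Writing $J_m$ for the matrix of ones,

$$
\Sigma=(1+\lambda_1^2)I+\lambda_2^2\,(I_N\otimes J_m).
$$

**Theorem 6.** *In this model:*

1. *If $\lambda_1$ and $\lambda_2$ have independent proper priors, whatever these are, then $1+L(G)\ge cN$.*
2. *If $\lambda_1$ and $\lambda_2\sqrt{m/(1+\lambda_1^2)}$ are independent standard half-Cauchy variables, then $L(G)\le C$ for all $N\ge C$ and all $m$.*

*Proof.* See Appendix D. ∎

The failure of doubling in the first part occurs when $\lambda_1$ is large. Relative to the variation below it, any fixed prior for $\lambda_2$ then resembles a point mass at zero. The remedy is to measure the upper level against the standard error produced by the levels beneath it. This gives a risk-based argument for joint priors on variance components, which Fuglstad et al. (2020) advocate on modelling grounds.

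## 5 Discussion

The half-Cauchy prior matches James–Stein because it is doubling, and every fixed proper prior that matches James–Stein is doubling. The criterion fixes the order of the loss but does not rank the priors that satisfy it. Such rankings depend on finer features, such as the exponent at zero studied by Gao and You (2026).

The results have limits. We have not optimized the constants, and those produced by the proofs are very large. Our theorems therefore do not replace small-dimension calculations such as that of Maruyama and Matsuda (2024). Outside model (1), risk is averaged over the random effects, and the error variance is known throughout. Local-shrinkage models have replication number one, so Theorem 1 says nothing about them. Whether a similar equivalence holds for those models, or for logistic likelihoods, remains open.

## Appendix A. Details on distances and prior masses

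Let $\phi_\Sigma$ be the $N(0,\Sigma)$ density. Fix $M=10^5$, and set

$$
w(R)=\min\{R^2,\,R\sqrt d\}.
$$

Both $w(R)$ and $w(R)/R$ are nondecreasing, and $w(R/2)\ge w(R)/4$. All balls have centres in $\mathcal S$.

**Lemma A.1.** *Let $R=\rho(\Sigma,\Sigma')$, and let $e^{x_1},\dots,e^{x_p}$ be the eigenvalues of $\Sigma^{-1}\Sigma'$.*

(a) *$\|x\|\le R$ and $\max_i|x_i|\le R/\sqrt d$.*

(b) *$\int\phi_\Sigma^{2/3}\phi_{\Sigma'}^{1/3}\le e^{-w(R)/96}$ and $\|x\|^2\ge w(R)/6$.*

(c) *If $R\le\sqrt d/4$, then $\int\phi_{\Sigma'}^2/\phi_\Sigma\le e^{R^2}$. Hence the Kullback–Leibler divergence in either direction is at most $R^2$.*

*Proof.* (a) The shortest path from $\Sigma$ to $\Sigma'$ among all positive definite matrices has length $\|x\|$ (Bhatia, 2007, Theorem 6.1.6). Tangent vectors of paths in $\mathcal S$ are multiples of elements of $\mathcal S-\mathcal S$. So for every $a\neq0$,

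$$
\Big|\frac{d}{ds}\log a^\top\Sigma_sa\Big|\le\|\dot\Sigma_s\|_{\Sigma_s}/\sqrt d .
$$

Integrating gives the second bound.

(b) Assume $\Sigma\ne\Sigma'$. Let $\Sigma_s=(1-s)\Sigma+s\Sigma'$, and let $a_i(s)$ be the eigenvalues of $\Sigma_s^{-1}(\Sigma'-\Sigma)$. The speed of this path is $v=(\sum a_i^2)^{1/2}$. The function $f(s)=\log|\Sigma_s|$ has $f''=-v^2$. Therefore

$$
H:=-\log\int\phi_\Sigma^{2/3}\phi_{\Sigma'}^{1/3}
=\tfrac12\big\{f(\tfrac23)-\tfrac13f(0)-\tfrac23f(1)\big\}
\ge\tfrac16\int_0^1\min(s,1-s)\,v(s)^2\,ds .
$$

One half of the segment has length at least $R/2$. The last integral is symmetric under reversal, so we may take this half to be $[0,1/2]$.

Since $a_i'=-a_i^2$, we have $|v'|\le v\max|a_i|\le v^2/\sqrt d$. Thus $1/v$ is $d^{-1/2}$-Lipschitz, a form of self-concordance (Nesterov and Nemirovskii, 1994). Let $\sigma(s)=\int_0^sv$. If $sv(s)\le\sqrt d/2$, then $v\le2v(s)$ on $[0,s]$, and so $\sigma(s)\le2sv(s)$. In every case, therefore, $sv(s)\ge\frac12\min\{\sigma(s),\sqrt d\}$. It follows that

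$$
\int_0^{1/2}s\,v(s)^2\,ds\ge\tfrac12\int_0^{R/2}\min(\sigma,\sqrt d)\,d\sigma\ge\frac{w(R/2)}4\ge\frac{w(R)}{16}.
$$

So $H\ge w(R)/96$. Hoeffding's lemma also gives

$$
H=\tfrac12\sum_i\big\{\log(\tfrac13+\tfrac23e^{x_i})-\tfrac23x_i\big\}\le\|x\|^2/16,
$$

which proves the second claim.

(c) The integral equals $\prod_i\{1-(e^{x_i}-1)^2\}^{-1/2}$. By (a), $|x_i|\le1/4$, so the $i$th factor is at most $e^{x_i^2}$. Jensen's inequality and the symmetry of $\rho$ give the last claim. ∎

By (a), balls are bounded sets of matrices, so they have finite $G$-mass.

For $1\le r\le\sqrt d/M$, consider the following two conditions.

**(H1)** Every ball of radius $4r$ is covered by at most $e^{40r^2}$ balls of radius $2r$.

**(H2)** There is a function $\psi:\mathcal S\to\mathbb R$ such that, for all $\Sigma$ and $\Sigma'$,

$$
\psi(\Sigma')\le\psi(\Sigma)+r^2+r\rho(\Sigma,\Sigma'),\qquad G\{B(\Sigma,2r)\}\le e^{\psi(\Sigma)+4r^2}.
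$$

**Lemma A.2.** *Under (H1), $B(\Sigma,kr)$ is covered by at most $e^{40kr^2}$ balls of radius $2r$, for every integer $k\ge1$. If (H2) also holds, then*

$$
G\{B(\Sigma,kr)\}\le e^{\psi(\Sigma)+48kr^2}, \tag{6}
$$

*and, for integers $k\ge M$,*

$$
E_\Sigma\left(\int_{\rho(\Sigma,\Sigma')>kr}\frac{\phi_{\Sigma'}(y)}{\phi_\Sigma(y)}\,dG(\Sigma')\right)^{1/2}\le2\,e^{\psi(\Sigma)/2-w(kr)/1024}. \tag{7}
$$

*Proof.* Because $\rho$ is a path metric, every point of $B(\Sigma,(k+1)r)$ lies within $2r$ of a point of $B(\Sigma,kr)$. Doubling the radii in a cover of the smaller ball therefore covers the larger one. Applying (H1) and induction proves the first claim.

A ball of radius $2r$ that meets $B(\Sigma,kr)$ has its centre within $(k+2)r$ of $\Sigma$. By (H2), its mass is at most $e^{\psi(\Sigma)+(k+7)r^2}$. This gives (6).

For $j\ge k\ge M$, partition the shell $\{jr<\rho(\Sigma,\cdot)\le(j+1)r\}$ into at most $e^{40(j+1)r^2}$ Borel cells $Q$, each contained in a ball $B(\Sigma_Q,2r)$. Each nonempty cell satisfies

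$$
\rho(\Sigma,\Sigma_Q)\ge jr/2,\qquad G(Q)\le e^{\psi(\Sigma)+(j+8)r^2}.
$$

When $G(Q)>0$, let $q$ be the $G$-average of $\phi_{\Sigma'}$ over $Q$. Convexity and Lemma A.1(c) give $\int q^2/\phi_{\Sigma_Q}\le e^{4r^2}$. By Hölder's inequality and Lemma A.1(b),

$$
\int\sqrt{\phi_\Sigma\,q}\le\Big(\int\phi_\Sigma^{2/3}\phi_{\Sigma_Q}^{1/3}\Big)^{3/4}\Big(\int\frac{q^2}{\phi_{\Sigma_Q}}\Big)^{1/4}\le e^{r^2-w(jr)/512}.
$$

The square root is subadditive, so the left side of (7) is at most

$$
e^{\psi(\Sigma)/2}\sum_{j\ge k}e^{41jr^2-w(jr)/512}.
$$

Since $w(jr)\ge jMr^2$, each summand is at most $e^{-w(jr)/1024}$. Finally, $w(jr)\ge(j/k)\,w(kr)$ and $w(kr)/k\ge M$. Summing the resulting geometric series proves (7). ∎

## Appendix B. Proofs of Theorem 1 and Corollary 2

Write $m_G(y)=\int\phi_{\Sigma'}(y)\,dG(\Sigma')$ and, for a given $\Sigma$, $\Lambda=m_G/\phi_\Sigma$. Then

$$
\nabla\log\Lambda=\delta_G-\delta_\Sigma,\qquad\|\nabla\log m_G(y)\|\le\|y\| .
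$$

The second fact justifies the differentiations below.

### B.1 A small index implies small loss

Suppose that the inequality in (4) holds at some $r$ with $1\le r\le\sqrt d/M$. We show that $L(G)\le Cr^2$.

**The conditions (H1) and (H2).** If $\rho(\Sigma,\Sigma')\le4r$, then $B(\Sigma',r)\subset B(\Sigma,5r)$. The masses of $B(\Sigma,r)$ and $B(\Sigma',r)$ therefore differ by a factor of at most $e^{r^2}$. Chaining along paths shows that all balls of radius $r$ have positive mass, and that (H2) holds with $\psi(\Sigma)=\log G\{B(\Sigma,r)\}$.

Take points of $B(\Sigma,4r)$ at pairwise distances greater than $2r$. Their balls of radius $r$ are disjoint, lie in $B(\Sigma,5r)$, and each has mass at least $e^{\psi(\Sigma)-r^2}$. There are thus at most $e^{2r^2}$ such points. A maximal such set gives (H1).

**Posterior concentration.** Fix $\Sigma$, and abbreviate $\psi=\psi(\Sigma)$. Draw $y\sim N(0,\Sigma)$, and then draw $\Sigma^*$ from the posterior. For an integer $k\ge M$, put $R=kr$ and $\tau=w(R)/1024$. Note that $\tau\ge kMr^2/1024$.

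Let $q$ be the $G$-average of $\phi_{\Sigma'}$ over $B(\Sigma,r)$. Then $\Lambda\ge e^\psi q/\phi_\Sigma$. Convexity and Lemma A.1(c) give $\int\phi_\Sigma^2/q\le e^{r^2}$. By Markov's inequality,

$$
P(\Lambda<e^{\psi-\tau})\le e^{r^2-\tau}\le e^{-\tau/2}.
$$

On the complementary event, bound the posterior probability of $\{\rho(\Sigma,\Sigma^*)>R\}$ by its square root and apply (7). This gives

$$
P\{\rho(\Sigma,\Sigma^*)>R,\ \Lambda\ge e^{\psi-\tau}\}\le2e^{-\tau/2}.
$$

**From distance to loss.** Define $X(\Sigma',y)=\|\Sigma^{1/2}(\Sigma'^{-1}-\Sigma^{-1})y\|$. Fix $\Sigma'\in B(\Sigma,R)$. Under $y\sim N(0,\Sigma')$, the vector inside this norm is Gaussian, with covariance eigenvalues $4\sinh^2(x_i/2)\le x_i^2e^{|x_i|}$. By Lemma A.1(a) and Gaussian concentration, with probability at least $1-e^{-2R^2}$,

$$
X\le e^{R/(2\sqrt d)}\big(R+2R^2/\sqrt d\big)\le Re^{3k/M}.
$$

The joint law of $(y,\Sigma^*)$ is $\Lambda(y)^{-1}\phi_{\Sigma'}(y)\,dy\,dG(\Sigma')$. Hence, by (6),

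$$
P\{X(\Sigma^*,y)>Re^{3k/M},\ \rho(\Sigma,\Sigma^*)\le R,\ \Lambda\ge e^{\psi-\tau}\}\le e^{\tau+48rR-2R^2}\le e^{-\tau}.
$$

Since $\tau/2\ge k$, we have shown that for all integers $k\ge M$,

$$
P\{\rho(\Sigma,\Sigma^*)>kr\}\le4e^{-k},\qquad P\{X(\Sigma^*,y)>kre^{3k/M}\}\le4e^{-k}.
$$

Summing over $k$ gives $EX(\Sigma^*,y)^2\le Cr^2$. Jensen's inequality now yields $L(G)\le Cr^2$.

In the diagonal case, put $\rho^*=\rho(\Sigma,\Sigma^*)$. By Jensen's inequality, Lemma A.1(a) and Cauchy–Schwarz, the relative savings loss of coordinate $i$ is at most

$$
E\big\{(e^{\rho^*/\sqrt d}-1)^2\,y_i^2/\Sigma_{ii}\big\}\le\sqrt3\,\big\{E(e^{\rho^*/\sqrt d}-1)^4\big\}^{1/2}\le Cr^2/d .
$$

The last step uses $e^u-1\le ue^u$ and the tail bound for $\rho^*$.

### B.2 Small loss implies small local entropy

The next lemma adapts the Fano argument for local entropy (see Yang and Barron, 1999). An extra step is needed because an estimator of $\beta$ approximates only the vector $\Sigma^{-1}y$, and not $\Sigma$ itself.

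**Lemma B.1.** *Let $\delta$ be any estimator, and put $r=16\sqrt{1+L(\delta)}$. If $r\le\sqrt d/M$, then (H1) holds.*

*Proof.* Suppose not. Then some ball $B(\Sigma,4r)$ contains $N=\lceil e^{40r^2}\rceil$ points $\Sigma_j$ at pairwise distances greater than $2r$. These distances are at most $8r\le\sqrt d/4$.

Call $j$ *accepted* if $\|\Sigma_j^{1/2}(\delta-\delta_{\Sigma_j})\|\le r/8$. Under $\Sigma_j$, Markov's inequality shows that $j$ is accepted with probability at least $3/4$. Suppose that $j$ and $l\ne j$ are both accepted. Since $\Sigma_j\preceq e^{1/4}\Sigma_l$,

$$
Q_{jl}:=\|\Sigma_j^{1/2}(\Sigma_l^{-1}-\Sigma_j^{-1})y\|^2\le(3r/8)^2<r^2/6 .
$$

Under $\Sigma_j$, we can write $Q_{jl}=\sum a_iz_i^2$ with independent standard normal $z_i$. Here $a_i=(e^{-x_i}-1)^2\in[x_i^2/2,\,2x_i^2]$, where $e^{x_i}$ are the eigenvalues of $\Sigma_j^{-1}\Sigma_l$. Lemma A.1 gives

$$
\sum a_i\ge r^2/3,\qquad\max a_i\le128r^2/d .
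$$

For $s\ge0$ we have $\log Ee^{-s(Q_{jl}-EQ_{jl})}\le s^2\sum a_i^2$. Chernoff's bound then yields

$$
P\Big(Q_{jl}\le\tfrac12\sum a_i\Big)\le\exp\Big(-\frac{\sum a_i}{16\max a_i}\Big)\le e^{-d/6144}.
$$

So under $\Sigma_j$, the index $j$ is the only one accepted with probability at least $3/4-Ne^{-d/6144}\ge1/2$.

On the other hand, each $N(0,\Sigma_j)$ has Kullback–Leibler divergence at most $16r^2$ from $N(0,\Sigma)$. By Fano's inequality, any rule for identifying $j$ has average success probability at most

$$
\frac{16r^2+\log2}{\log N}\le\frac{17}{40}<\frac12 .
$$

This is a contradiction. ∎

### B.3 Small loss implies a small index

Put $\ell=L(G)$ and $r=16\sqrt{1+\ell}$, and suppose that $r\le\sqrt d/M$. We show that $D(G)\le M^2r^2$. Lemma B.1 supplies (H1).

For (H2) we now use a different function,

$$
\psi(\Sigma)=E_\Sigma\log(m_G/\phi_\Sigma).
$$

Along a path with tangent $\Delta$, the Gaussian density has derivative $\frac12\operatorname{div}(\Delta\nabla\phi_\Sigma)$. Integration by parts and Cauchy–Schwarz give

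$$
\dot\psi=\tfrac12E_\Sigma\big\{(\delta_G-\delta_\Sigma)^\top\Delta\Sigma^{-1}y\big\},\qquad|\dot\psi|\le\tfrac12\sqrt\ell\,\|\Delta\|_\Sigma .
$$

Thus $\psi$ is $r$-Lipschitz for $\rho$. Next, restrict the integral defining $m_G$ to $B(\Sigma,2r)$. Jensen's inequality and Lemma A.1(c) give

$$
\psi(\Sigma)\ge\log G\{B(\Sigma,2r)\}-4r^2 .
$$

So (H2) holds, and Lemma A.2 applies.

It remains to bound the mass near $\Sigma$ from below. The Gaussian Poincaré inequality gives

$$
\operatorname{var}_\Sigma(\log\Lambda)\le E_\Sigma\|\Sigma^{1/2}\nabla\log\Lambda\|^2\le\ell .
$$

Hence $\log\Lambda\ge\psi(\Sigma)-r$ with probability at least $3/4$.

Split the integral defining $\Lambda$ at distance $R=Mr$ from $\Sigma$. The near part has expectation $G\{B(\Sigma,R)\}$, and the far part is controlled by (7). Therefore

$$
\tfrac34e^{(\psi(\Sigma)-r)/2}\le E_\Sigma\Lambda^{1/2}\le G\{B(\Sigma,R)\}^{1/2}+2e^{\psi(\Sigma)/2-R^2/1024}.
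$$

The last term is at most $\frac14e^{(\psi(\Sigma)-r)/2}$. It follows that $G\{B(\Sigma,R)\}\ge\frac14e^{\psi(\Sigma)-r}$. Combining this with (6), for every $\Sigma$,

$$
\frac{G\{B(\Sigma,5R)\}}{G\{B(\Sigma,R)\}}\le4e^{240Mr^2+r}\le e^{R^2}.
$$

Thus $D(G)\le R^2$.

### B.4 Completion of the proofs

*Theorem 1.* If $D(G)\le d/(2M^2)$, apply Section B.1 with $r^2\le2D(G)$. This gives $L(G)\le CD(G)$ and the coordinatewise bound. If $256M^2\{1+L(G)\}\le d$, Section B.3 gives $D(G)\le C\{1+L(G)\}$. When either hypothesis fails, the corresponding inequality between the two minima is immediate. ∎

*Corollary 2.* Put $r=16\sqrt{1+L(\delta)}$. We may assume that $r\le\sqrt d/M$, since otherwise any proper prior will do. We use a prior on a net, as in Ghosal, Ghosh and van der Vaart (2000).

Let $\mathcal N\subset\mathcal S$ be a maximal set with pairwise distances greater than $4r$. By Lemmas B.1 and A.2, any ball of radius $kr$ contains at most $e^{40kr^2}$ of its points. Fix $\Sigma_0\in\mathcal S$, and give $\Sigma'\in\mathcal N$ mass proportional to $e^{-41r\rho(\Sigma_0,\Sigma')}$. These masses are summable.

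Every $\Sigma$ lies within $4r$ of a point of $\mathcal N$. Hence, for $k\ge4$,

$$
\frac{G\{B(\Sigma,5kr)\}}{G\{B(\Sigma,kr)\}}\le e^{200kr^2+41(5k+4)r^2}\le e^{446kr^2}.
$$

Taking $k=446$ shows that $D(G)\le(446r)^2$. Now apply Theorem 1. ∎

## Appendix C. Proof of the risk formula (5)

Let $\kappa=1/(1+\lambda^2)$, $Z=\|y\|^2$, $\eta=\|\beta\|^2$ and $L=L(G)$. By Theorem 1, it suffices to compare $K_p=K_p(G)$ with $L$.

Suppose first that $K_p\le p$. Average (2) over $\beta\sim N(0,\lambda^2I)$. By Jensen's inequality, the Bayes risk of $\delta_G$ is at most $p-(p-K_p)\kappa$. The oracle has Bayes risk $p-p\kappa$, so $L\le K_p$.

Conversely, suppose that $\varepsilon=\sqrt{(1+L)/p}\le1/8$. We show that $K_p\le C(1+L)$, which completes the comparison. For real $z$, define

$$
m_p(z)=\int\kappa^{p/2}e^{-\kappa z/2}\,dG,\qquad g(z)=-2\,\frac{m_p'(z)}{m_p(z)},\qquad\gamma(z)=\frac{p}{\max(p,z)} .
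$$

Then $\delta_G=\{1-g(Z)\}y$. The function $g$ is the posterior mean of $\kappa$. It is nonincreasing and takes values in $(0,1]$.

**Step 1: the posterior mean.** Let $W\sim\chi^2_{p+2}$. Size-biasing $\chi^2_p$ in the definition of $L$ shows that, for every $\kappa_0\in(0,1]$,

$$
p\,E\{g(W/\kappa_0)/\kappa_0-1\}^2\le L .
$$

Also $E(W-p)^2=2p+8\le4p$. By Markov's inequality there is therefore a point $z_0$ with

$$
|\kappa_0z_0/p-1|\le4\varepsilon,\qquad|g(z_0)/\kappa_0-1|\le2\varepsilon .
$$

Fix $z$. Choosing $\kappa_0=(1-4\varepsilon)\gamma(z)$ makes $z_0\ge z$, so that $g(z)\ge(1-6\varepsilon)\gamma(z)$.

If $(1+4\varepsilon)\gamma(z)<1$, choosing this value for $\kappa_0$ makes $z_0\le z$, so that $g(z)\le(1+7\varepsilon)\gamma(z)$. Otherwise the same upper bound follows from $g\le1$. Thus

$$
|g-\gamma|\le7\varepsilon\gamma\qquad\text{on }\mathbb R. \tag{8}
$$

**Step 2: the posterior variance.** Fix $z$, and put $\gamma=\gamma(z)$ and $h=1/(\varepsilon\gamma)$. The function $1/\gamma(\cdot)$ is $p^{-1}$-Lipschitz, and $\varepsilon^2p\ge1$. So $|\gamma/\gamma(z')-1|\le\varepsilon$ whenever $|z'-z|\le h$. For such $z'$, (8) gives $|g(z')-\gamma|\le10\varepsilon\gamma$. Consequently,

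$$
E\big(e^{\mp h(\kappa-\gamma)/2}\mid Z=z\big)=\exp\Big(-\tfrac12\int_z^{z\pm h}\{g(z')-\gamma\}\,dz'\Big)\le e^5 .
$$

Since $\cosh u\ge u^2/2$, we obtain $\operatorname{var}(\kappa\mid Z=z)\le8e^5\varepsilon^2\gamma^2$.

**Step 3: the risk.** The identity of Stein (1981), in the form used by Polson and Scott (2012), is

$$
R(\beta,\delta_G)=E_\beta\{p+Zg(Z)^2-2pg(Z)+2Z\operatorname{var}(\kappa\mid Z)\}.
$$

Let $F(z)=p+\min_{0\le u\le1}(zu^2-2pu)$. This function is concave, and the minimum is attained at $u=\gamma(z)$. Write $e=g(Z)-\gamma(Z)$. The integrand equals

$$
F(Z)+Ze^2-2e\,(p-Z)_++2Z\operatorname{var}(\kappa\mid Z).
$$

Use Steps 1 and 2, together with $2|e|(p-Z)_+\le pe^2+(p-Z)_+^2/p$ and $\max(p,Z)\gamma(Z)=p$. They bound the integrand by

$$
F(Z)+C(1+L)\gamma(Z)+(p-Z)_+^2/p .
$$

We take expectations of the three terms in turn.

For the first, Jensen's inequality gives $EF(Z)\le F(p+\eta)=p-p^2/(p+\eta)$.

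For the second, $\operatorname{var}Z=2p+4\eta$, so Chebyshev's inequality gives

$$
E\gamma(Z)\le\frac{2p}{p+\eta}+P\Big(Z<\frac{p+\eta}2\Big)\le\frac{18p}{p+\eta}.
$$

For the third, the noncentral chi-square Laplace transform gives $\log Ee^{-s(Z-EZ)}\le s^2(p+2\eta)$ for $s\ge0$. Hence $P(Z\le p-u)\le\exp\{-(\eta+u)^2/(4p+8\eta)\}$ for $u\ge0$. Integrating, with $a=\eta/p$,

$$
E(p-Z)_+^2/p\le(4+8a)\,e^{-pa^2/(4+8a)}\le\frac{C}{1+a}.
$$

Adding the three bounds proves (2) with $K=C(1+L)$. ∎

## Appendix D. Details for computing the doubling index

### D.1 Completion of Theorem 3 and proof of Theorem 5

Put $A=\lambda^2$. In the unbalanced model, the ratio that defines $d$ is

$$
\sum_i\Big(\frac{A+1/\max_j n_j}{A+1/n_i}\Big)^2 .
$$

It is smallest at $A=0$, which gives the stated value of $d$. In the coordinate $t$, the metric has speed

$$
v(t)=(1+A)\Big\{\sum_i(A+1/n_i)^{-2}\Big\}^{1/2}\ge\sqrt d .
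$$

Suppose that $G$ is doubling. Let $r^2=\max(1,5\log b)$, and assume that $d\ge400r^2$. On the ball of radius $5r$ about $t_0$, the quantity $1+A$ changes by a factor of at most $e^{1/4}$, because $v\ge\sqrt d$. By Lemma A.1(a), so does each $A+1/n_i$. Thus $v$ stays within a factor of $2$ of $v(t_0)$.

Put $h=r/v(t_0)\le1/20$. The ball of radius $r$ contains $\{|t-t_0|\le h/2\}$, and the ball of radius $5r$ lies in $\{|t-t_0|\le10h\}$. Five applications of (3) give $D(G)\le r^2$.

Theorem 1 and (5) now give the forward implications of Theorems 5 and 3, including the coordinatewise bound. Minimaxity follows from (2). Admissibility follows because $\delta_G$ is the unique Bayes rule under a proper prior, and has finite Bayes risk.

Conversely, either risk condition implies that $D(G)<D_0$ in model (1) for all $p\ge p_0$, for some finite $D_0$ and $p_0$. Given $h\in(0,1]$, take $p=\max(p_0,\lceil D_0/h^2\rceil)$. Choose $r\in[1,\sqrt{D_0}]$ at which the inequality in (4) holds, and put $h'=r/\sqrt p$. Then

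$$
1\le h/h'\le\sqrt{\max(p_0,D_0+1)} .
$$

The set $\{|t-t_0|\le2h\}$ is therefore covered by a bounded number of intervals of radius $h'$. By the chaining argument of Section B.1, each has mass at most a bounded multiple of $G(|t-t_0|\le h')$. This proves (3). ∎

### D.2 Proof of Proposition 4

By (5), it suffices to evaluate $D(G)$. Write $h=r/\sqrt p$, and let

$$
\omega(h)=\sup_{t_0\ge0}\log\frac{G(|t-t_0|\le5h)}{G(|t-t_0|\le h)} .
$$

The inequality in (4) then reads $\omega(h)\le r^2$. Constants in this subsection may depend on $G$.

*Regular variation.* The density $f$ of $t$ is positive, continuous, and regularly varying at $0$ with index greater than $-1$. Moreover, $f(t+s)/f(t)$ is bounded above and away from zero for $t\ge3$ and $|s|\le2$. If $t_0\ge4h$, then $f$ varies by a bounded factor on $t_0\pm2h$. If $t_0<4h$, both masses in (3) have order $hf(h)$, by Karamata's theorem. So $G$ is doubling.

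*Point mass.* Take $t_0=2h$. The larger interval contains the atom, and the smaller has mass at most $C\sqrt h$. Hence $\omega(h)\ge\frac12\log(1/h)-C$.

For $h\le1/10$, the smaller interval has mass at least $ch$ when $t_0\le2$, and the ratio is bounded when $t_0>2$. Hence $\omega(h)\le\log(1/h)+C$. Together these bounds show that $D(G)$ has order $\log p$.

*Inverse-gamma.* As $h\to0$, we have $\log G(t\le h)\sim-s/h$, where $s$ is the scale parameter. Taking $t_0=0$ gives $\omega(h)\ge c/h$ for small $h$.

For $h\le1/10$ and $t_0\le2$, the interval $[t_0+h/2,\,t_0+h]$ has mass at least $e^{-C/h}$. For $t_0>2$ the ratio is bounded. So $\omega(h)$ has order $1/h$ for small $h$. Solving $r^2\asymp\sqrt p/r$ shows that $D(G)$ has order $p^{1/3}$.

*Light tails.* If the inequality in (4) holds for some $r$, chaining gives

$$
G(|t-jh|\le h)\ge e^{-jr^2}\,G(t\le h)>0\qquad\text{for all integers }j\ge1 .
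$$

The upper tail of $\lambda$ is then bounded below by a power. So a lighter tail forces $D(G)=\infty$ for every $p$. ∎

### D.3 Proof of Theorem 6

Use the coordinates

$$
t=\log(1+\lambda_1^2),\qquad u=\log\{1+m\lambda_2^2/(1+\lambda_1^2)\},
$$

which range over $[0,\infty)^2$. The eigenvalues of $\Sigma$ are $e^t$, with multiplicity $N(m-1)$, and $e^{t+u}$, with multiplicity $N$. Hence $d=N$, and

$$
\rho^2=N\{(m-1)(\Delta t)^2+(\Delta t+\Delta u)^2\}.
$$

Put $h=r/\sqrt N$.

*Part 1.* Suppose that the inequality in (4) holds for some $r$. Take the centre $(t,u)=(T,3h)$, and let $I_T=\{|t-T|\le h/\sqrt{m-1}\}$. The ball of radius $r$ lies in $\{t\in I_T,\ u\ge h\}$. The ball of radius $5r$ contains $\{t\in I_T,\ u\le h\}$.

Set $a_T=(e^h-1)e^{T-h}/m$. For $t\in I_T$, the inequality $u\ge h$ implies $\lambda_2^2\ge a_T$. Balls of radius $r$ have positive mass, so $G(t\in I_T)>0$. By independence, the ratio of the masses of the two balls is at least

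$$
G(\lambda_2^2<a_T)\,/\,G(\lambda_2^2\ge a_T).
$$

This tends to infinity with $T$, which is a contradiction. So $D(G)=\infty$, and Theorem 1 gives $1+L(G)\ge cN$.

*Part 2.* Under this prior, $t$ and $u$ are independent. Each satisfies (3) with the half-Cauchy constant $b$. Put $s=\max\{\sqrt{m-1}\,|\Delta t|,\ |\Delta u|\}$. The ball of radius $r$ contains $\{s\le h/3\}$, and the ball of radius $5r$ lies in $\{s\le8h\}$.

If $h\le1/6$, five doublings in each coordinate bound the ratio of their masses by $b^{10}$. Thus $D(G)\le\max(1,10\log b)$ once $N$ exceeds a universal constant. Theorem 1 completes the proof. ∎
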